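\documentclass{amsart}
\usepackage{amssymb,amscd}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\def\NN{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\fm{{\mathfrak m}}
\def\cO{{\mathcal O}}
\def\sE{{\mathsf E}}
\def\id{\operatorname{id}}
\def\Fdim{\operatorname{\mathsf{Fdim}}}
\def\GrMod{\operatorname{\mathsf{GrMod}}}
\def\Mod{\operatorname{\mathsf{Mod}}}
\def\Tails{\operatorname{\mathsf{Tails}}}
\def\Projnc{\operatorname{Proj}_{nc}}

\begin{document}

\title{Closed immersions of non-commutative projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a locally finite $\NN$-graded algebra, $\fm=A_{\ge 1}$, and
$J$ a graded ideal. We give a short proof of S.~P.~Smith's theorem that
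$A \to A/J$ induces a closed immersion $\Projnc A/J \to \Projnc A$.
The proof uses no section functors, essential extensions, derived
functors or adjoint functor theorems. Its only hypothesis is that the
right module $J/\fm J$ is torsion. This is automatic when $A$ is left
noetherian, and hence in the setting of Smith's corrigendum. For
finitely generated $A$ we show that the hypothesis is also necessary.
The original statement, which has no such hypothesis, fails for the
free algebra on two generators and for a right noetherian algebra.
\end{abstract}

\maketitle

\section{Introduction}

In the language of Rosenberg \cite{R} and Van den Bergh \cite{vdB}, to
give a non-commutative space $X$ is to give a Grothendieck category
$\Mod X$, and to give a {\sf map} $i:Z \to X$ is to give a functor
$i_*:\Mod Z \to \Mod X$ with a left adjoint $i^*$. The map is a
{\sf closed immersion} if $i_*$ is fully faithful, has a right adjoint
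$i^!$, and has essential image closed under subobjects and quotients.

A locally finite $\NN$-graded algebra $A$ determines a space
$X=\Projnc A$. Its module category is $\Tails A$, the category of
graded modules modulo torsion, and its structure sheaf $\cO_X$ is the
image of $A$. A map $i:Z \to X$ between two such projective spaces is
also required to satisfy $i^*\cO_X \cong \cO_Z$.

Our subject is the principal result of Smith's paper
\cite[Theorem 3.2]{Sm}, which says that for a graded ideal $J$ the
homomorphism $A \to A/J$ induces a closed immersion
$\Projnc A/J \to \Projnc A$. It is stated there for every locally
finite $A$. The proof relied on an incorrect lemma, and the corrigendum
\cite[Theorem 1.2]{SmC} gives a new proof with $A$ assumed to be left
and right noetherian. Some assumption is needed: \emph{the unrestricted
statement is false}, as Examples \ref{eg.free} and \ref{eg.noeth} show.

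Theorem \ref{thm.closed} proves the result whenever $J/\fm J$ is
torsion, where $\fm=A_{\ge 1}$. This includes the theorem of the
corrigendum (Corollary \ref{cor.noeth}). The quotient category in
\cite{Sm} is defined exactly when $A$ is finitely generated, and for
such $A$ Theorem \ref{thm.converse} shows that our hypothesis is
necessary. Thus Theorem \ref{thm.closed} proves the original statement
in every case in which it is true. Theorem \ref{thm.converse} also
settles the variant in which structure sheaves are ignored.

The proof in \cite{SmC} has two main ingredients. One is a descent
lemma for right exact functors, which uses a derived functor and the
Special Adjoint Functor Theorem. The other is a comparison, by maximal
essential extensions, of the section functors for $A$ and $A/J$.
Faithfulness, fullness, the two adjoints and closure under subquotients
are then treated one at a time. More recently, Rogalski
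\cite[Theorem 1.2]{Rog} showed that, in a Grothendieck category with
exact products, a closed subcategory that is stable under saturation
has closed image in the quotient category. To obtain Smith's theorem
this way one must still prove that stability and identify the image
with $\Tails A/J$. The extension to semi-graded rings by Chac\'on,
Ram\'{\i}rez and Reyes \cite{CRR} also works with saturated modules.

The proof below needs neither ingredient. We check that
$M \mapsto M/MJ$ preserves the maps that are inverted in $\Tails A$.
Its adjunction with restriction then passes to the quotient categories
\emph{with the same unit and counit}. The counit shows that $i_*$ is
fully faithful. The unit shows that its image consists of the modules
$M$ for which $MJ$ is torsion, and the remaining assertions can be read
off from this description.

The descent of adjunctions (Lemma \ref{lem.descent}) is folklore in the
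localization theory of Gabriel and Zisman \cite{GZ}. Our one
computation, Lemma \ref{lem.key}, is a relative of steps (3a) and (3b)
in Smith's proof of \cite[Theorem 1.2]{SmC}. Rogalski \cite{Rog} has
already shown, for modules over an ungraded ring, that the image of a
closed subcategory in a quotient category need not be closed. Section
\ref{sect.converse} is a graded counterpart of that observation.

\section{Definitions and preliminaries}
\label{sect.defns}

We fix a field $k$ and an $\NN$-graded $k$-algebra $A$ whose
homogeneous components are finite dimensional, and put $\fm=A_{\ge 1}$.
Modules are $\ZZ$-graded right modules, submodules are graded, and
elements are taken to be homogeneous. The category of modules is
$\GrMod A$.

A module is {\sf torsion} if each of its non-zero quotients has a
non-zero element killed by $\fm$. This is the standard description of
the smallest localizing subcategory containing the modules killed by
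$\fm$ \cite[Ch.~VI, \S\S 2--3]{St}. So the torsion modules are closed
under submodules, quotients, extensions, direct sums and shifts. Each
$M$ has a largest torsion submodule $\tau M$, and $\tau(M/\tau M)=0$.
An $A/J$-module is torsion over $A/J$ if and only if it is torsion over
$A$.

In \cite{Sm} one factors out $\Fdim A$, the category of direct limits
of finite dimensional modules. If the algebra $A$ is finitely
generated, then each $A_{\ge n}$ is a finitely generated right ideal,
so $\Fdim A$ is localizing and equals the category of torsion modules.
Otherwise $\Fdim A$ is not a Serre subcategory: it contains $A/\fm$ and
$\fm/\fm^2$ but not $A/\fm^2$. In that case our convention replaces it
by the localizing subcategory that it generates.

\medskip

{\bf The quotient category.}
Let $\pi:\GrMod A \to \Tails A$ be the quotient by the torsion modules
\cite[Ch.~III]{Gab}. It is exact and is the identity on objects. Call a
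homomorphism $u$ a {\sf weak isomorphism} if its kernel and cokernel
are torsion or, equivalently, if $\pi u$ is invertible.

By construction, a morphism $\pi M \to \pi N$ is represented by a
homomorphism $v:M' \to N/N'$, where $M/M'$ and $N'$ are torsion. It is
equal to
\begin{equation}
\label{eq.fraction}
(\pi p)^{-1}\circ \pi v \circ (\pi j)^{-1},
\end{equation}
where $j:M' \to M$ and $p:N \to N/N'$ are the natural maps. Its image
is $\pi(p^{-1}(vM'))$, so every subobject of $\pi N$ comes from a
submodule of $N$. We use the universal property of $\pi$ in the form
given in \cite[Ch.~I, \S\S 1--2]{GZ}: a functor on $\GrMod A$, exact or
not, that inverts all weak isomorphisms factors uniquely through $\pi$.

\begin{lemma}
\label{lem.descent}
Functors between graded module categories that preserve weak
isomorphisms induce functors between the $\Tails$ categories. Natural
transformations and adjunctions between such functors descend, by
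applying the quotient functor to their components.
\end{lemma}
\begin{proof}
The first assertion is the universal property. The images of the
components of a natural transformation are natural with respect to each
$\pi v$, hence with respect to $(\pi v)^{-1}$ when it exists, and hence
with respect to all morphisms (\ref{eq.fraction}). In particular the
unit and counit of an adjunction descend. The triangle identities are
equations between components, so the quotient functors preserve them.
\end{proof}

\section{The map induced by a surjective homomorphism}
\label{sect.closed}

From now on $J$ is a graded two-sided ideal of $A$, $X=\Projnc A$ and
$Z=\Projnc A/J$. The inclusion $f_*:\GrMod A/J \to \GrMod A$ has left
adjoint $f^*M=M/MJ$. Since $f_*$ preserves weak isomorphisms, there is
a unique functor $i_*$ making the square
$$
\begin{CD}
\GrMod A/J @>{f_*}>> \GrMod A
\\
@V{\pi'}VV @VV{\pi}V
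\\
\Mod Z @>>{i_*}> \Mod X
\end{CD}
$$
commute. Here $\pi'$ is the quotient functor for $A/J$.

\begin{lemma}
\label{lem.key}
Suppose that $J/\fm J$ is torsion. If $L \subset M$ and $M/L$ is
torsion, then $MJ/LJ$ is torsion.
\end{lemma}
\begin{proof}
After factoring out $LJ$, and then the torsion submodule of $M/LJ$, we
may assume that $LJ=0$ and $\tau M=0$. We must show that $MJ=0$. Put
$K=\{x \in M \mid xJ=0\}$. Then $M/K$ is torsion because $L \subset K$.
If $x\fm \subset K$, then $x\fm J=0$, so $xJ$ is a quotient of a shift
of $J/\fm J$. Hence $xJ \subset \tau M=0$, that is, $x \in K$. So the
torsion module $M/K$ has no non-zero element killed by $\fm$, and
therefore $K=M$.
\end{proof}

\begin{theorem}
\label{thm.closed}
If $J/\fm J$ is a torsion right $A$-module, then $A \to A/J$ induces a
closed immersion $i:\Projnc A/J \to \Projnc A$.
\end{theorem}
\begin{proof}
Let $u:M \to N$ be a weak isomorphism of $A$-modules, and consider
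$$
\begin{CD}
0 @>>> MJ @>>> M @>>> M/MJ @>>> 0
\\
@. @VVV @VV{u}V @VV{f^*u}V
\\
0 @>>> NJ @>>> N @>>> N/NJ @>>> 0.
\end{CD}
$$
The left vertical map has kernel contained in $\ker u$, and its
cokernel $NJ/u(M)J$ is torsion by Lemma \ref{lem.key}. So the exact
functor $\pi$ inverts the first two vertical maps, and hence the third.
Thus $f^*$ preserves weak isomorphisms.

By Lemma \ref{lem.descent}, $i_*$ has a left adjoint given by
$i^*\pi M=\pi'(M/MJ)$. In particular $i^*\cO_X=\cO_Z$. The counit
$i^*i_* \to \id$ is invertible because $f^*f_* \to \id$ is, so $i_*$ is
fully faithful. Its essential image $\sE$ therefore consists of the
objects at which the unit $\pi M \to \pi(M/MJ)$ is invertible:
$$
\pi M \in \sE \quad \Longleftrightarrow \quad MJ \text{ is torsion}.
$$
The condition on the right passes to submodules and quotients of $M$,
so $\sE$ is closed under subobjects and quotients.

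Finally, given any $M$, let $K$ be its largest submodule with
$KJ \subset \tau M$. Then $\pi K$ is the largest subobject of $\pi M$
that belongs to $\sE$. A morphism from an object of $\sE$ to $\pi M$
has its image in $\sE$, so it factors uniquely through $\pi K$. Hence
the inclusion of $\sE$ in $\Mod X$ has a right adjoint, and so does
$i_*$.
\end{proof}

\begin{corollary}
\label{cor.noeth}
The homomorphism $A \to A/J$ induces a closed immersion
$\Projnc A/J \to \Projnc A$ in each of the following cases:
\begin{enumerate}
\item
$J$ is finitely generated as a left ideal, for example if $A$ is left
noetherian;
\item
$J$ is generated by homogeneous normal elements, for example if $A$ is
commutative.
\end{enumerate}
\end{corollary}
\begin{proof}
In case (1), $J/\fm J$ is a finitely generated left $A_0$-module, so it
is finite dimensional. In case (2), $J\fm=\fm J$, so $J/\fm J$ is
killed by $\fm$.
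\end{proof}

{\bf Remark.}
The proof of Theorem \ref{thm.closed} uses neither the field nor local
finiteness. With torsion defined as in Section \ref{sect.defns}, it
applies to every $\NN$-graded ring.

\section{A converse and two examples}
\label{sect.converse}

This section shows that Theorem \ref{thm.closed} cannot be improved.
The original proof in \cite{Sm} asserts that $T \otimes_A J$ is torsion
whenever $T$ is. For $T=A/\fm$ this assertion is exactly our
hypothesis, and it can fail.

\begin{theorem}
\label{thm.converse}
Suppose that $A$ is finitely generated as an algebra.
\begin{enumerate}
\item
The functor $i_*$ has a left adjoint $i^*$ if and only if
$\fm^nJ/\fm^{n+1}J$ is torsion for some $n \ge 0$. In that case $i$ is
a closed immersion of the underlying spaces, and
$i_*i^*\cO_X \cong \pi(A/\fm^nJ)$.
\item
The functor $i_*$ has a left adjoint satisfying $i^*\cO_X \cong \cO_Z$
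if and only if $J/\fm J$ is torsion.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $A$ is finitely generated, cyclic torsion modules are finite
dimensional.

(1)
Suppose that $i^*$ exists. The unit $\eta:\pi A \to i_*i^*\pi A$ is
represented by a homomorphism $v$ from a right ideal of finite
codimension to an $A/J$-module. This right ideal contains some $\fm^n$,
and $v(\fm^nJ)=v(\fm^n)J=0$. So $\eta$ vanishes on $\pi(\fm^nJ)$. The
object
$$
\pi(A/\fm^{n+1}J) \cong \pi(\fm^{n+1}/\fm^{n+1}J)
$$
is in the essential image of $i_*$. Hence the projection
$\pi A \to \pi(A/\fm^{n+1}J)$ factors through $\eta$, and it too
vanishes on $\pi(\fm^nJ)$. This says that $\fm^nJ/\fm^{n+1}J$ is
torsion.

Conversely, suppose that this module is torsion. Put $J'=\fm^nJ$ and
factor $i_*$ as
$$
\Tails A/J \longrightarrow \Tails A/J' \longrightarrow \Tails A.
$$
Theorem \ref{thm.closed} applies to $J'$, so all the assertions follow
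if the first functor is an equivalence. The functor $M \mapsto M\fm^n$
takes $A/J'$-modules to $A/J$-modules. The inclusion $M\fm^n \to M$ is
a natural weak isomorphism, so this functor preserves weak isomorphisms
and, by Lemma \ref{lem.descent}, induces the required quasi-inverse.

(2)
Sufficiency is Theorem \ref{thm.closed}. For necessity, choose $n$ as
in (1). If $n=0$ we are done, so let $n \ge 1$. Let $M$ and $N$ be the
quotients of $A/\fm^nJ$ and $A/J$ by their torsion submodules. Then
$$
\pi M \cong i_*i^*\cO_X \cong i_*\cO_Z \cong \pi N.
$$
This isomorphism is represented by a homomorphism $M' \to N$ with
$M/M'$ finite dimensional. Its kernel is torsion and therefore zero, so
$\dim_k M_d \le \dim_k N_d$ for $d \gg 0$. The natural surjection
$M \to N$ is thus bijective in large degrees. It follows that
$A/\fm^nJ \to A/J$ is a weak isomorphism. Hence $J/\fm^nJ$ is torsion,
and so is its quotient $J/\fm J$.
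\end{proof}

In the examples all generators have degree one.

\begin{example}
\label{eg.free}
Let $A=k\langle x,y \rangle$ and $J=AyA$, so that $A/J=k[x]$. The ideal
$\fm^nJ$ is spanned by the words having a $y$ somewhere after the first
$n$ letters. Thus $x^nyx^d$ is in $\fm^nJ$ but not in $\fm^{n+1}J$, for
all $d \ge 0$. So $\fm^nJ/\fm^{n+1}J$ is not torsion for any $n$, and
$i_*$ has no left adjoint. The homomorphism $A \to A/J$ therefore does
not induce a map of spaces at all.

This can be confirmed independently. By \cite{SmF}, $\Tails A$ is
equivalent to the category of modules over the simple non-artinian ring
$\varinjlim M_2(k)^{\otimes r}$. The closed subspaces of a module
category correspond to two-sided ideals \cite[Proposition 6.4.1]{R}. So
the only non-zero closed subspace of $\Projnc A$ is the whole space,
whose category is not equivalent to $\Tails k[x] \simeq \Mod k$.
\end{example}

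\begin{example}
\label{eg.noeth}
Let $R=k\langle x,y \rangle/(xy,y^2)$, let $A=R[t]$ with $t$ central,
and let $J=AyA$. Then $A=S \oplus yS$ with $S=k[x,t]$, so $A$ is right
noetherian. Moreover $A/J=S$, so $Z \cong \PP^1$. The ideal $J$ has
basis $\{t^ayx^d \mid a,d \ge 0\}$, and $xJ=yJ=0$. Hence
$\fm^nJ=t^nJ$, and the elements $t^nyx^d$ are non-zero in
$\fm^nJ/\fm^{n+1}J$ for all $d$. Again $i_*$ has no left adjoint. So
``left noetherian'' cannot be replaced by ``right noetherian'' in
Corollary \ref{cor.noeth}.

The conditions in the two parts of Theorem \ref{thm.converse} are
different. For the algebra $R$ and the ideal $J=RyR$ we have $\fm J=0$,
while $J$ is not torsion. In this case $i_*$ is an equivalence, but
$i^*\cO_X \not\cong \cO_Z$.
\end{example}

\begin{thebibliography}{10}

\bibitem{CRR}
A. Chac\'on, M.C. Ram\'{\i}rez, and A. Reyes,
Maps between schematic semi-graded rings,
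Preprint (2024), arXiv:2401.15631.

\bibitem{Gab}
P. Gabriel, Des cat\'egories ab\'eliennes,
{\it Bull. Soc. Math. France,} {\bf 90} (1962) 323--448.

\bibitem{GZ}
P. Gabriel and M. Zisman,
{\it Calculus of fractions and homotopy theory,}
Springer-Verlag, 1967.

\bibitem{Rog}
D. Rogalski, Closed subcategories of quotient categories,
Preprint (2024), arXiv:2411.13706.

\bibitem{R}
A.L. Rosenberg, {\it Noncommutative algebraic geometry and
representations of quantized algebras,} Kluwer Academic Publishers,
1995.

\bibitem{Sm}
S.P. Smith, Maps between non-commutative spaces,
{\it Trans. Amer. Math. Soc.,} {\bf 356} (2004) 2927--2944.
References are to the 2002 preprint, arXiv:math/0209134.

\bibitem{SmC}
S.P. Smith, Corrigendum to ``Maps between non-commutative spaces'',
{\it Trans. Amer. Math. Soc.,} {\bf 368} (2016); arXiv:1507.02497.

\bibitem{SmF}
S.P. Smith, The non-commutative scheme having a free algebra as a
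homogeneous coordinate ring, Preprint (2011), arXiv:1104.3822.

\bibitem{St}
B. Stenstr\"om, {\it Rings of quotients,} Springer-Verlag, 1975.

\bibitem{vdB}
M. Van den Bergh, Blowing up of non-commutative smooth surfaces,
{\it Mem. Amer. Math. Soc.,} {\bf 154} (2001) no. 734.

\end{thebibliography}
\end{document}
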